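\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\op{{\overline\pitchfork}}
\def\tW{{\widetilde W}}
\def\tX{{\widetilde X}}
\def\tY{{\widetilde Y}}
\def\bF{{\overline F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of Salikhov's theorem on multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Salikhov's theorem says that, for $(k+1)(n+1)\leq km$, every manifold
normally bordant to the $k$-fold point manifold of an immersion
$V^n\looparrowright M^m$ is the $k$-fold point manifold of a regularly
homotopic immersion. We give a short proof, valid under the weaker assumption
$(k+1)n+3\leq km$. The bordism is first placed among the $k$-fold points of
an ordinary homotopy. A single cut-off function then discards all
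singularities of this homotopy and all its other $k$-fold points.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\geq2$, a closed smooth manifold $V^n$, and a smooth
manifold $M^m$ without boundary. An immersion $f:V\looparrowright M$ is a
{\it $k$-immersion} if no $k$ distinct points have the same image. When is a
given immersion regularly homotopic to a $k$-immersion? More generally, the
$k$-fold points of a generic $f$ form a closed manifold $\op(f)$ of dimension
$p=kn-(k-1)m$, and one may ask which manifolds occur as $f$ runs over a
regular homotopy class.

For $k=2$ the subject begins with the Whitney trick \cite{Wh}. Haefliger
\cite{Hae} extended it to the range $3n+3\leq2m$, and Hatcher and Quinn
\cite{HQ} expressed the answer in terms of normal bordism. Salikhov \cite{Sa}
treated all $k$. He defined a bordism class $b(f)$, represented by $\op(f)$,
and his main theorem states that for $(k+1)(n+1)\leq km$ every representative
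of $b(f)$ can be reached by a regular homotopy. We know of no other proof of
this for $k>2$. Whitney tricks of higher multiplicity were later developed by
Mabillard and Wagner \cite{MW1,MW2}, Skopenkov \cite{Sk} and Melikhov
\cite{Me}. Those results concern common points of $k$ different cells or
manifolds, and they do not ask for a regular homotopy. The range in
\cite{MW2,Sk} is
\begin{equation}\label{range}
(k+1)n+3\leq km.
\end{equation}
Here we prove Salikhov's theorem in the range \eqref{range}
(Theorem~\ref{main}). This range equals his for $k=2$ and is larger for $k>2$.

For example, let $n=(k-1)r$ and $m=kr$, so that $\op(f)$ is finite, and let
$M$ be oriented. If $V$ is orientable and $r$ is even, orient $V$. At a
$k$-fold point the sum of the $k$ normal spaces is then oriented, and
comparison with $TM$ gives a sign. Let $I(f)\in\Z$ be the sum of these signs.
In all other cases let $I(f)\in\Z_2$ be the parity of the number of $k$-fold
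points. The following statement appears in \cite{Sa} for $r>k$.
\begin{cor}\label{zero}
Suppose $V^{(k-1)r}$ is connected, $M^{kr}$ is simply connected, and
$r\geq3$. The regular homotopy class of a generic immersion
$f:V\looparrowright M$ contains a $k$-immersion if and only if $I(f)=0$.
\end{cor}

Given a bordism $W$ starting at $\op(f)$, the proof in \cite{Sa} embeds in
$M$ a family of $(k-1)$-simplices parametrized by $W$. It splits the normal
bundle of this generalized Whitney disc and pushes the sheets of $V$ along a
model, all compatibly with permutations of the sheets. We use no such disc,
no model, and no induction on $k$ or on handles. We first find a homotopy
$F$ of $f$ which has $W$ {\it among} its $k$-fold points
(Theorem~\ref{insert}). This only requires prescribing a $1$-jet, because
$F$ may have singularities and any number of other $k$-fold points. Then we
make $F$ generic and put
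\[
f_s(x)=F(x,s\lambda(x)),\qquad 0\leq s\leq1,
\]
where $\lambda$ is supported near the points of $V$ which take part in $W$.
For an arbitrary $\lambda$, sheets stopped at different times could meet. We
prevent this by giving $\lambda$ equal values at any $k$ points which could
meet. Then $f_s$ is a regular homotopy whose $k$-fold points form exactly $W$
(Theorem~\ref{cut}).

Several ingredients are borrowed. The bordism class is that of \cite{Sa}, and
stable bundle data are destabilized as in \cite{HQ,Sa}. Working near the
vertical shadow of a set of small dimension is familiar from engulfing
\cite{St}. Prescribing a function on an embedded multiple point manifold and
then extending it is in the spirit of the Gromov--Eliashberg proof of
Haefliger's theorem, see \cite{GE,Sz}. No result of these papers is used
below.

\section{$k$-fold self-intersections}
For a smooth map $G:X\to X'$, let $\op(G)$ be the space of $k$-element
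subsets of $X$ on which $G$ is constant. (In \cite{Sa} it is denoted by
$\op(G^{(k)})$.) We call its elements {\it tuples}. A tuple is
{\it transversal} if $G\times\dots\times G$ is transversal to the diagonal
$X'\subset(X')^k$ there, that is, if the $k$ images of $dG$ are in general
position. Near a transversal tuple $\op(G)$ is a manifold. Each
$Y\subset\op(G)$ has a $k$-fold covering
\[
\pi:\tY=\{(y,z)\mid z\in y\in Y\}\to Y.
\]
If $\eta$ is a vector bundle over the total space of a finite covering $\pi$,
then $\pi_*\eta$ denotes the bundle over the base whose fibre at $y$ is the
sum of the fibres of $\eta$ over $\pi^{-1}(y)$.

An immersion $f:V\looparrowright M$ is {\it $k$-transversal} if all its
tuples are transversal. We call it {\it generic} if, in addition, it has no
$(k+1)$-fold points. Under \eqref{range} generic immersions are dense, by
multijet transversality \cite{GG}.

\subsection{Bordism group}
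Let $\nu$ be the normal bundle of an immersion $f$. A point of the space
$E_k$ is a $k$-element subset $y\subset V$ together with a map $\theta$ from
the abstract simplex with vertex set $y$ to $M$ which agrees with $f$ on the
vertices. The bundle $\xi$ over $E_k$ is the sum of
$\bigoplus_{x\in y}\nu_x$ and the stable normal bundle of $M$ at the image of
the barycenter. The group $\Omega_p(E_k;\xi)$ consists of bordism classes of
closed $p$-manifolds $X$ with a map $\gamma:X\to E_k$ and a stable
isomorphism between the normal bundle of $X$ and $\gamma^*\xi$.

A simplex deformation retracts, symmetrically, onto the segments which join
its vertices to its barycenter. So, up to homotopy, these data on $X$ amount
to the following, which we call an {\it $f$-structure}:
\begin{itemize}
\item a $k$-fold covering $\pi:\tX\to X$ and a map $a:\tX\to V$ which is
injective on each fibre;
\item a map $g:X\to M$ and a homotopy $h$ from $fa$ to $g\pi$;
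\item a stable isomorphism $\omega:TX\oplus\pi_*a^*\nu\simeq g^*TM$.
\end{itemize}
On a bordism, the target of $\omega$ is $g^*TM\oplus\R$. Since $X$ is
compact, we may stabilize by adding any bundle to both sides.

If $f$ is $k$-transversal, then $\op(f)$ has a canonical $f$-structure. The
maps $a,g$ are the evident ones, $h$ is constant, and $\omega$ says that the
normal space of an intersection is the sum of the normal spaces of the
sheets. Its class is $b(f)\in\Omega_p(E_k;\xi)$. A regular homotopy $f_s$
turns $f_1$-structures into $f_0$-structures: precede $h$ by $f_sa$, and
carry the normal bundle along the homotopy. For an arbitrary immersion,
$b(f)$ is defined in this way from a nearby generic one.

\begin{thm}\label{main}
Assume $(k+1)n+3\leq km$. Let $f:V\looparrowright M$ be an immersion, and let
$N$ be a closed $p$-manifold with an $f$-structure which represents $b(f)$.
Then there are a regular homotopy from $f$ to a $k$-transversal immersion
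$f_1$ and a diffeomorphism $N\cong\op(f_1)$, under which the given structure
is homotopic to the canonical one. In particular, if $b(f)=0$, then $f$ is
regularly homotopic to a $k$-immersion.
\end{thm}

If $p<0$, a generic immersion has no $k$-fold points and there is nothing to
prove. From here on we assume \eqref{range} and $p\geq0$. Put $c=m-n$. Since
$n=p+(k-1)c$, we have
\begin{equation}\label{ineq}
c\geq p+3,\qquad n\geq2p+3,\qquad m\geq3p+6.
\end{equation}

\subsection{Pieces of a homotopy}
Let $F:V\times\R\to M$ be a smooth map, $F_t=F(\cdot,t)$, and let
$\bF(x,t)=(F(x,t),t)$. A tuple of $\bF$ is a tuple of $F$ whose points all
have the same coordinate $t$. We call it a {\it level tuple}, and write
$Z(F)$ for the space of level tuples with $0\leq t\leq1$. A {\it piece} of
$F$ is a compact open subset $W\subset Z(F)$ such that
\begin{itemize}
\item $F_0$ is an immersion, and $W$ contains $\op(F_0)$;
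\item the tuples in $W$ are transversal for $\bF$, and $\bF$ is an immersion
at their points;
\item the function $t$ has no critical points in $W$ on the levels $0$ and $1$.
\end{itemize}
Thus $W$ is a compact $(p+1)$-manifold. Its boundary consists of $\op(F_0)$
and of its {\it top}, which is a set of transversal tuples of $F_1$.

A piece has a natural $F_0$-structure. The maps $a$ and $g$ are again
evident, and $h$ is given by $F$ on the vertical segments from $(x,0)$ to
$(x,t)$. Let $\nu$ be the normal bundle of $F_0$, and $\nu'$ the normal
bundle of $\bF$ over $\tW$. Transport of $TM$ along $h$ gives
\begin{equation}\label{transport}
a^*TV\oplus\R\oplus a^*\nu\cong(F_0a)^*TM\oplus\R\cong
(g\pi)^*TM\oplus\R\cong a^*TV\oplus\R\oplus\nu',
\end{equation}
which is a stable isomorphism $a^*\nu\simeq\nu'$. Combined with the
isomorphism $TW\oplus\pi_*\nu'\cong g^*TM\oplus\R$ given by transversality,
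it defines $\omega$. This structure depends only on $F_0$ and on $F$ near
$a(\tW)\times[0,1]$. If $F$ is a regular homotopy, then \eqref{transport} is
homotopic to transport of the normal bundle along $F$, so the top of $W$
receives its canonical structure. In particular, taking $W=Z(F)$ for a
regular homotopy in general position shows that $b(f)$ is invariant under
regular homotopy.

\begin{thm}\label{insert}
Let $f$ be a generic immersion, and let $W$ be a bordism with an
$f$-structure from $\op(f)$ to $N$. Then $W$ can be identified with a piece,
with top $N$, of a smooth map $F:V\times\R\to M$ such that $F_0=f$. The
natural structure of this piece is homotopic to the given one.
\end{thm}

\begin{thm}\label{cut}
The following holds for a dense set of smooth maps $F:V\times\R\to M$. For
every piece $W$ of $F$ there is a smooth function $\lambda:V\to[0,1]$, equal
to $1$ near $a(\tW)$, such that
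\[
f_s(x)=F(x,s\lambda(x)),\qquad 0\leq s\leq1,
\]
is a regular homotopy whose set of level tuples is exactly $W$.
\end{thm}

\section{Proof of the Corollary}
\begin{proof}[Proof of Corollary~\ref{zero}]
Here $p=0$, and \eqref{range} reads $r\geq3$. The space $E_k$ fibres over the
connected space of $k$-element subsets of $V$, with fibre homotopy equivalent
to the connected space $(\Omega M)^{k-1}$. So $E_k$ is connected, and every
loop in the base lifts to a loop. Hence $\Omega_0(E_k;\xi)$ is $\Z$ if $\xi$
is orientable and $\Z_2$ otherwise, the isomorphism being the count of
points, with signs or modulo $2$.

If $V$ is orientable and $r$ is even, then $\xi$ is oriented as in the
definition of $I(f)$. If $V$ is orientable and $r$ is odd, a loop which
exchanges two points reverses the orientation of $\xi$. If $V$ is not
orientable, so does a loop which moves one point along an
orientation-reversing curve. Thus $b(f)=I(f)$ in all cases. The claim follows
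from the invariance of $b(f)$ and Theorem~\ref{main}.
\end{proof}

\section{Proofs of Theorems}
\begin{proof}[Proof of Theorem~\ref{insert}]
We prescribe the values and the differential of $\bF$ along a copy of $\tW$
in $V\times\R$, and then extend.

\smallskip\noindent{\it The values.}
Put $P=\op(f)$. Choose a Morse function $\varphi:W\to[0,1]$ with regular
levels $\varphi^{-1}(0)=P$ and $\varphi^{-1}(1)=N$. We may assume that $a,g$
are smooth, and that near a collar
$\varphi^{-1}[0,\varepsilon]=P\times[0,\varepsilon]$ the structure is pulled
back from $P$. The maps
\[
\alpha=(a,\varphi\pi):\tW\to V\times\R,\qquad
\beta=(g,\varphi):W\to M\times\R
\]
are embeddings near the collar, because $f$ is generic. Since
$2\dim W<n<m$, a small deformation of $a,g,h$, fixed on the collar, makes
them embeddings everywhere. Denote their normal bundles by $\nu_\alpha$ and
$\nu_\beta$, and identify $\tW$ with $\alpha(\tW)$.

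\smallskip\noindent{\it The differential.}
We use the usual cancellation rule for bundles over $W$ or $\tW$. Suppose
$\zeta_0,\zeta_1$ have rank $q>p+1$, and an isomorphism
$\zeta\oplus\zeta_0\to\zeta\oplus\zeta_1$ has the form $1\oplus j$ over the
collar. Then it is homotopic, relative to the collar, to one which has this
form everywhere. Indeed, the obstructions have coefficients in
$\pi_i(GL_{q+l}(\R),GL_q(\R))$ with $i\leq p+1$, and these vanish for $i<q$.

Put $\eta=a^*\nu$, and apply the rule to
$\omega:TW\oplus\pi_*\eta\simeq g^*TM\oplus\R=TW\oplus\nu_\beta$, with
$q=kc$. We may thus assume that $\omega$ is a genuine isomorphism, equal to
$d\beta$ on $TW$. Next, $\pi^*\pi_*\eta=\eta'\oplus\eta$, where $\eta'$ is
the sum over the other $k-1$ points of the fibre. Using $df$, then $h$, then
$\omega^{-1}$, we obtain
\begin{equation}\label{sheet}
T\tW\oplus\nu_\alpha\oplus\eta\cong(fa)^*TM\oplus\R\cong
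(g\pi)^*TM\oplus\R\cong T\tW\oplus\eta'\oplus\eta.
\end{equation}
Along $P$ the tangent space of a sheet of $f$ is $TP\oplus\eta'$. With the
splittings which this provides, \eqref{sheet} has the form
$1\oplus j\oplus1$ over the collar. By the rule, with $q=(k-1)c$, it is
homotopic relative to the collar to $1\oplus j\oplus1$ for an isomorphism
$j:\nu_\alpha\to\eta'$. Define
\[
D=\omega\circ(1\oplus j):\ T(V\times\R)|_\tW=T\tW\oplus\nu_\alpha
\longrightarrow(g\pi)^*TM\oplus\R.
\]
It has the following properties.
\begin{itemize}
\item[($*$)] $D$ is injective, equals $d(\beta\pi)$ on $T\tW$, and equals
$df\oplus1$ over the collar. Its $k$ images over any point of $W$ are in
general position.
\end{itemize}

The differential of $\bF$ must also preserve $dt$. The covector field
$\tau=dt\circ D$ agrees with $dt$ on $T\tW$ and over the collar. At a regular
point of $\varphi\pi$, both $\tau$ and $dt$ are therefore positive on some
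vector of $T\tW$. At each of the finitely many critical points, both lie in
the annihilator of $T\tW$, which has dimension $n-p\geq2$. A small change of
$D$ on $\nu_\alpha$ near that point makes them linearly independent, and then
again both are positive on some vector. A partition of unity now gives a
vector field $u$ along $\tW$ with $\tau(u)=1$ and $dt(u)>0$. The maps
\[
\Psi_s(v)=v+s\,(dt-\tau)(v)\,u,\qquad0\leq s\leq1,
\]
have determinant $1-s+s\,dt(u)>0$. They are the identity on $T\tW$ and over
the collar, and $\tau\Psi_1=dt$. Replace $D$ by $D\Psi_1$. We have deformed
$D$, keeping ($*$), to a map of the form $(D',dt)$.

\smallskip\noindent{\it The extension.}
The map $(x,t)\mapsto f(x)$ restricts to $fa$ on $\tW$. Extend $h$ to a
homotopy $H$ of this map, stationary for $t\leq\varepsilon$. Its final map
$F$ satisfies $F|_\tW=g\pi$. Restricting $H$ to the vertical segments below
$\tW$ shows that the homotopy given by $F$ on these segments can be deformed
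to $h$ with fixed ends. We may make $F$ smooth without changing it on $\tW$
or for $t\leq\varepsilon/2$.

Along $\tW$, the difference $D'-dF$ vanishes on $T\tW$, and it vanishes
altogether for $t<\varepsilon/2$. Hence it is the derivative of a section
$\sigma$ of $F^*TM$ which is zero on $\tW$ and near $V\times0$. (Such
sections exist locally and are patched by a partition of unity.) Replace $F$
by $\exp_F\sigma$, using a complete metric on $M$. Now $F_0=f$, and along
$\tW$ we have $\bF=\beta\pi$ and $d\bF=D$.

By ($*$), the map $w\mapsto\pi^{-1}(w)$ embeds $W$ in the transversal part of
$\op(\bF)$, which is a manifold of the same dimension $p+1$. The function $t$
restricts to $\varphi$, so the image is open in $Z(F)$ and is a piece with
top $N$.

It remains to compare its stable isomorphism with $\omega$. A deformation of
$D$ keeping ($*$) does not affect the homotopy class, so we may compute with
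$D=\omega\circ(1\oplus j)$. Then $\nu'=\eta$, the isomorphism
\eqref{transport} is homotopic to the identity by the choice of $j$, and the
isomorphism given by transversality is $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
Say that a point of $V\times\R$ {\it lies over} a level tuple if it has the
same $V$-coordinate as one of the points of the tuple.

\smallskip\noindent{\it General position.}
We claim that a dense set of maps $F$ has the following properties.
\begin{enumerate}
\item[(a)] Distinct level tuples have disjoint projections to $V$.
\item[(b)] $F$ is an immersion at every point lying over a level tuple.
\item[(c)] If $z\neq z'$ belong to one level tuple, then $\partial_tF(z)$ is
not in the image of $dF_{z'}$.
\item[(d)] Let $z$ lie over a level tuple $y$, and let $z'\neq z$ lie in
$V\times0$ or over some level tuple. If $F(z)=F(z')$, then $z,z'\in y$.
\end{enumerate}
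We use the multijet transversality theorem \cite[II.4.13]{GG} in this form.
In the space of $l$-tuples of $1$-jets with distinct sources in $V\times\R$,
a submanifold of codimension greater than $l(n+1)$ is missed by the jets of a
residual set of maps $F$. Residual sets are dense. So, for each of the
finitely many patterns of coincidence among the points involved, it suffices
to check that a violation has negative {\it count}. By this we mean the
number of parameters of the points minus the number of independent conditions
on the jets. A level tuple has count $kn+1-(k-1)m=p+1$, and choosing a point
over it adds at most $1$.

For (a), two tuples on one level with a common point give a $(k+1)$-fold
point of $F_t$, with count $p+1-c$. Two tuples on different levels with a
common $V$-coordinate have count $2(p+1)-n$. For (b), the non-injective
linear maps $\R^{n+1}\to\R^m$ form finitely many manifolds of codimension at
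least $c$, so the count is at most $p+2-c$. For (c), lying in a given
$(n+1)$-plane imposes $c-1$ conditions, and the count is $p+2-c$.

For (d), unless $z,z'\in y$, the equation $F(z)=F(z')$ imposes $m$ conditions
independent of those defining the tuples involved; these tuples are equal or
have disjoint projections, by (a). The count is at most $p+2+n-m$ if
$z'\in V\times0$, at most $p+3-m$ if $z'$ lies over $y$, and at most
$2(p+2)-m$ if $z'$ lies over another tuple. All these counts are negative by
\eqref{ineq}, which proves the claim.

\smallskip\noindent{\it Tuples near $W$.}
Fix such an $F$ and a piece $W$, and put $S=a(\tW)\subset V$. We now consider
all tuples of $F$, level or not. The tuples in $W$ are transversal for $\bF$,
hence for $F$. So $W$ has an open neighborhood $Y$ in $\op(F)$ which is a
manifold. Since $W$ is open in $Z(F)$, we may assume that
\begin{equation}\label{isolated}
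Y\cap Z(F)=W.
\end{equation}
Consider the projection $\rho:\tY\to V$, $(y,(x,t))\mapsto x$. It is
injective on $\tW$ by (a). It is also an immersion at the points of $\tW$.
Indeed, a tangent vector to $\tY$ at $(\{z_1,\dots,z_k\},z_1)$ is a
collection of vectors $v_i$ at $z_i$ with $dF(v_1)=\dots=dF(v_k)$. If $d\rho$
kills it, then $v_1$ is a multiple of $\partial_t$. So $v_1=0$ by (c), and
then all $v_i=0$ by (b). Since $\tW$ is compact, we can shrink $Y$ so that
$\rho$ {\it embeds $\tY$ in $V$}.

Next, every sufficiently small open neighborhood $U$ of $S$ in $V$ satisfies
\begin{enumerate}
\item[(i)] $F$ is an immersion at all points of $U\times[0,1]$;
\item[(ii)] every tuple of $F$ contained in
$(V\times0)\cup(U\times[0,1])$ belongs to $Y$.
\end{enumerate}
Property (i) follows from (b). If (ii) fails, take offending tuples for a
sequence of neighborhoods shrinking to $S$. After ordering them and passing
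to a subsequence, they converge to points $z_1,\dots,z_k$ of
$(V\times0)\cup(S\times[0,1])$ with a common image. These points are
distinct. Indeed, near a point of $S\times[0,1]$ the map $F$ is injective by
(b). Near a point of $(V\setminus S)\times0$ the converging points eventually
lie in $V\times0$, and $F_0$ is locally injective. If all $z_i$ lie in
$V\times0$, the limit tuple is in $\op(F_0)\subset W$. Otherwise one of them
lies over some $y\in W$, and by (d) the limit tuple is $y$. In both cases the
offending tuples eventually lie in the open set $Y$, a contradiction.

\smallskip\noindent{\it The cut-off function.}
Choose a smooth function $\mu:Y\to[0,1]$, equal to $1$ near $W$, with compact
support so close to $W$ that $A=\rho(\pi^{-1}\supp\mu)$ lies in $U$. Regard
$\mu\pi$ as a function on the submanifold $\rho(\tY)\subset V$. Compose it
with the retraction of a tubular neighborhood $O$, and multiply by a bump
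function which is $1$ near $A$ and has compact support in $O\cap U$. We get a
smooth function $\lambda:V\to[0,1]$, supported in $U$ and equal to $1$ near
$S$, such that
\begin{equation}\label{clock}
\lambda(x)=\mu(y)\quad\text{whenever}\quad(x,t)\in y\in Y.
\end{equation}

Each map $f_s(x)=F(x,s\lambda(x))$ is an immersion. On $U$ this follows from
(i), since $x\mapsto(x,s\lambda(x))$ is an embedding, and outside
$\supp\lambda$ we have $f_s=F_0$.

Suppose $f_s$ is constant on $k$ distinct points $x_1,\dots,x_k$. By (ii),
the tuple $y$ formed by the points $(x_i,s\lambda(x_i))$ belongs to $Y$. By
\eqref{clock}, all $\lambda(x_i)$ are equal to $\mu(y)$. So $y$ is a level
tuple, and $y\in W$ by \eqref{isolated}. Then $\mu(y)=1$, which gives
$\{(x_1,s),\dots,(x_k,s)\}=y\in W$. Conversely, every tuple in $W$ is a level
tuple of the homotopy $f_s$, because $\lambda=1$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
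After a small regular homotopy, $f$ is generic. Choose a bordism $W$ from
$\op(f)$ to $N$, and use Theorem~\ref{insert} to make it a piece of a map $F$
with $F_0=f$.

A piece persists under a $C^\infty$-small deformation of $F$. Its equations
are transversal, also on the levels $0$ and $1$, so $W$ moves by a small
isotopy and remains compact and open in $Z(F)$. It continues to contain
$\op(F_0)$. Indeed, all maps $C^1$-close to $f$ are injective on balls of a
fixed radius, so by compactness their tuples are close to those of $f$.
During the deformation $F_0$ moves by a regular homotopy, and the structure
on $W$ varies continuously.

We may therefore assume that Theorem~\ref{cut} applies to $F$. It gives a
regular homotopy $f_s$ of $F_0$ whose level tuples form $W$. Hence $\op(f_1)$
is the top of $W$, which is $N$. Moreover, $f_s=F_s$ near $a(\tW)$ for all
$s\in[0,1]$. So $f_1$ is $k$-transversal, and the homotopies $f_s$ and $F$
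induce the same structure on $W$. On the top, the first of these is the
canonical structure of $\op(f_1)$, and the second is homotopic to the given
structure of $N$.
\end{proof}

\begin{thebibliography}{MW2}
\bibitem[GG]{GG} M.~Golubitsky and V.~Guillemin, {\it Stable mappings and
their singularities}, Graduate Texts in Math. 14, Springer, 1973.
\bibitem[GE]{GE} M.~Gromov and Ya.~Eliashberg, {\it Removal of singularities
of smooth mappings}, Math. USSR-Izv. {\bf 5} (1971), 615--639.
\bibitem[Ha]{Hae} A.~Haefliger, {\it Plongements diff\'erentiables dans le
domaine stable}, Comment. Math. Helv. {\bf 37} (1962/63), 155--176.
\bibitem[HQ]{HQ} A.~Hatcher and F.~Quinn, {\it Bordism invariants of
intersections of submanifolds}, Trans. Amer. Math. Soc. {\bf 200} (1974),
327--344.
\bibitem[MW1]{MW1} I.~Mabillard and U.~Wagner, {\it Eliminating
higher-multiplicity intersections, I. A Whitney trick for Tverberg-type
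problems}, arXiv:1508.02349.
\bibitem[MW2]{MW2} I.~Mabillard and U.~Wagner, {\it Eliminating
higher-multiplicity intersections, II. The deleted product criterion in the
$r$-metastable range}, arXiv:1601.00876.
\bibitem[Me]{Me} S.~A.~Melikhov, {\it A triple-point Whitney trick},
arXiv:2210.04016.
\bibitem[Sa]{Sa} K.~Salikhov, {\it Multiple points of immersions},
arXiv:math/0203118.
\bibitem[Sk]{Sk} A.~Skopenkov, {\it Eliminating higher-multiplicity
intersections in the metastable dimension range}, arXiv:1704.00143.
\bibitem[St]{St} J.~Stallings, {\it The piecewise-linear structure of
Euclidean space}, Proc. Cambridge Philos. Soc. {\bf 58} (1962), 481--488.
\bibitem[Sz]{Sz} A.~Sz\H ucs, {\it The Gromov--Eliashberg proof of
Haefliger's theorem}, Studia Sci. Math. Hungar. {\bf 17} (1982), 303--318.
\bibitem[Wh]{Wh} H.~Whitney, {\it The self-intersections of a smooth
$n$-manifold in $2n$-space}, Ann. of Math. {\bf 45} (1944), 220--246.
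\end{thebibliography}
\end{document}
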